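\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conditionE}{Condition E}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\argmin}{argmin}

\title{Gradient curves in buildings\\ and their rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in a Euclidean building, the length of a gradient curve of a convex function,
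or of a discrete-time gradient curve of a quasi-convex function,
is at most a constant times the distance between its endpoints.
The constant depends only on the rank and the finite Weyl group,
and the building need not be locally compact or discrete.
In particular, gradient flows and the proximal method converge strongly
in every complete Euclidean building when a minimizer exists.
We also obtain bounds independent of the thickness in spherical and hyperbolic buildings.
These results cannot be derived from self-contractedness:
a building of rank four carries a bounded, continuous, self-contracted curve of infinite length.
Our proof uses instead the convex hull of the future of the curve.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sc:intro}

Let $(X,d)$ be a $\CAT(0)$-space, and denote by $\conv Y$ the smallest convex set containing $Y \subset X$.
We will call a curve $\xi:[0,\ell) \lra X$, $\ell \in (0,\infty]$, \emph{convexly self-contracted} if
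\begin{equation}\label{eq:CSC}
d\big( \xi(t_2),q \big) \le d\big( \xi(t_1),q \big)
\qquad \text{for all}\ 0 \le t_1 \le t_2<\ell,\ q \in \conv \xi\big( [t_2,\ell) \big).
\end{equation}
Testing \eqref{eq:CSC} only at the points $q=\xi(t_3)$, $t_3 \ge t_2$,
gives the \emph{self-contracted} curves of Daniilidis, Ley and Sabourau \cite{DLS}.
The two notions agree in $\R^n$, where the inequality in \eqref{eq:CSC} describes a half-space.
Gradient curves of convex functions satisfy \eqref{eq:CSC},
and so do the polygons obtained by applying the proximal method to quasi-convex functions
(Proposition~\ref{pr:grad}).
We are concerned with the length $\sL(\xi)$ of such curves.
In a complete space, finite length forces convergence in the metric.
This kind of convergence can fail for bounded gradient curves in Hilbert spaces \cite{Bai,Gu},
and the general theory in $\CAT(0)$-spaces provides only weak convergence \cite{Ba}.

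The study of the length in $\R^n$ goes back to Manselli and Pucci \cite{MP}.
Bounded self-contracted curves are now known to be rectifiable in Euclidean spaces \cite{D3L,LMV},
Riemannian manifolds \cite{D3R} and finite-dimensional normed spaces \cite{ST}.
Ohta \cite{Oh} proved this in $\CAT(0)$-spaces under uniform bounds on the spaces of directions and on volumes.
His examples include locally finite Euclidean and hyperbolic buildings,
and he mentioned spherical buildings among his further problems.
Zolotov \cite{Zo} and Lebedeva, Ohta and Zolotov \cite{LOZ}
then reached all locally compact, geodesically complete spaces with an upper curvature bound,
by excluding large sets with small rough angles (see also \cite{DT}).

These arguments require that only boundedly many separated directions issue from a point.
The estimate in \cite{Oh} grows with the branching and with the volume of a neighborhood of the curve,
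and a space without large sets with small rough angles is necessarily doubling \cite{LOZ}.
However, many buildings arising in optimization branch infinitely.
For instance, Hamada and Hirai \cite{HH} minimize convex functions on complexes
built from all subspaces of a vector space over an arbitrary field,
and the cones over the boundaries of symmetric spaces used in \cite{Hi} branch uncountably.
To our knowledge, neither finite length nor strong convergence of gradient curves
was known in general buildings.

The purpose of this article is to show that the amount of branching is irrelevant.
If $X$ is a Euclidean building of rank $n$ with finite Weyl group $W$,
then every continuous, convexly self-contracted curve satisfies
\begin{equation}\label{eq:main}
\sL\big( \xi|_{[0,T]} \big) \le \big( 2^n|W| \big)^{30n^2} \, d\big( \xi(0),\xi(T) \big)
\qquad \text{for all}\ T<\ell
\end{equation}
(Theorem~\ref{th:Euc}).
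Strong convergence of gradient flows and of the proximal method follows (Corollary~\ref{cr:conv}).
Even for locally finite buildings, \eqref{eq:main} replaces a volume,
which typically grows exponentially with the diameter, by a constant.
The same estimate holds in spherical buildings (Theorem~\ref{th:sph}).
In hyperbolic buildings we obtain a bound which is exponential in the distance, as it must be,
and again independent of the thickness (Theorem~\ref{th:hyp}).

None of the hypotheses of \eqref{eq:main} can simply be dropped (Section~\ref{sc:expl}).
In a building of rank four we construct a bounded, continuous, self-contracted curve of infinite length,
so that the passage to convex hulls in \eqref{eq:CSC} is essential.
We also give a Lipschitz convex function on a two-dimensional $\CAT(0)$-space
with a bounded gradient curve that does not converge.
Thus finite dimensionality alone is not the reason behind \eqref{eq:main}.

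In place of the mean width used in \cite{MP,D3L,Oh}, we follow flat pieces of the convex hull.
If the hull contains a $k$-dimensional flat piece of definite size,
then the mean squared distance to this piece is monotone along the curve and pays for part of the length.
Wherever it fails to pay, the hull acquires a $(k+1)$-dimensional flat piece.
This can be repeated at most $n$ times.
The scheme of charging length to monotone quantities, and treating the remainder by induction,
is in the spirit of \cite{ST,Zo}.
The new step is the construction of the larger flat piece (Lemma~\ref{lm:Eenl}).

\section{Convexly self-contracted curves}\label{sc:CSC}

We refer to \cite{BH} for $\CAT(0)$-spaces and to \cite{Ba} for gradient flows in them.
Closed balls are denoted by $\bar{B}(x,r)$, geodesic segments by $[x,y]$,
and the $k$-dimensional Hausdorff measure by $\cH^k$.
Let $Z$ be a convex subset of a $\CAT(0)$-space $X$.
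Then $d(\cdot,Z)$ is a convex function, and a point $y \in Z$ nearest to $x \in X$ satisfies
\begin{equation}\label{eq:foot}
d^2(x,q) \ge d^2(x,y)+d^2(y,q) \qquad \text{for all}\ q \in Z.
\end{equation}

A function $f:X \lra (-\infty,\infty]$, $f \not\equiv \infty$,
is \emph{quasi-convex} if its sub-level sets are convex.
A \emph{discrete-time gradient curve} of $f$ is a sequence $(x_k)_{k \ge 0}$ such that
$x_k$ minimizes $f+d^2(x_{k-1},\cdot)/(2\tau_k)$ for some $\tau_k>0$.
We identify a sequence with the polygon $\xi$ running along $[x_{k-1},x_k]$ during $[k-1,k]$.
For a lower semi-continuous convex function $f$, a \emph{gradient curve} is a continuous curve
$\xi:[0,\infty) \lra X$ such that $f \circ \xi$ is finite and non-increasing on $(0,\infty)$ and
\begin{equation}\label{eq:EVI}
\limsup_{\varepsilon \downarrow 0}
\frac{d^2(\xi(t+\varepsilon),q)-d^2(\xi(t),q)}{2\varepsilon} \le f(q)-f\big( \xi(t) \big)
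\qquad \text{for all}\ t>0,\ q \in X.
\end{equation}

The next proposition refines \cite[\S\S 4.2, 4.3]{Oh}, where self-contractedness is shown.

\begin{proposition}[Gradient curves]\label{pr:grad}
In a $\CAT(0)$-space, the following curves are convexly self-contracted.
\begin{enumerate}[{\rm (i)}]
\item The polygon $(x_k)_{k \ge 0}$, where $Z_1 \supset Z_2 \supset \cdots$ are convex sets
and $x_k$ is a point of $Z_k$ nearest to $x_{k-1}$.
\item Discrete-time gradient curves of quasi-convex functions.
\item Gradient curves of lower semi-continuous convex functions.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The hulls in \eqref{eq:CSC} decrease with $t_2$, so it suffices to treat $k-1 \le t_1 \le t_2 \le k$.
The convex set $Z:=\{ z \,|\, d(z,Z_k) \le d(\xi(t_2),x_k) \}$ contains $\xi([t_2,\infty))$.
Since $d(\xi(t_1),Z_k)=d(\xi(t_1),x_k)$, every $z \in Z$ satisfies
\[ d\big( \xi(t_1),z \big) \ge d\big( \xi(t_1),Z_k \big)-d(z,Z_k) \ge d\big( \xi(t_1),\xi(t_2) \big). \]
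Hence $\xi(t_2)$ is a point of $Z$ nearest to $\xi(t_1)$, and \eqref{eq:foot} applies.

(ii) This is (i) for $Z_k:=\{f \le f(x_k)\}$.

(iii) If $t_2>0$ and $q \in \conv \xi([t_2,\infty))$, then $f(q) \le f(\xi(t))$ for all $t \in (0,t_2]$.
By \eqref{eq:EVI}, the continuous function $d^2(\xi(\cdot),q)$ is non-increasing on $[0,t_2]$.
\end{proof}

\section{A condition for rectifiability}\label{sc:cond}

In this section we isolate the part of the proof that is common to all buildings.
Let $X$ be a $\CAT(0)$-space and $n \ge 1$.
Suppose that, for each $0 \le k \le n$, we are given a family $\cC_k$ of compact sets $B \subset X$
with $0<\cH^k(B)<\infty$, called \emph{$k$-cells}.
The $0$-cells are all the singletons, and we put $\cC_{n+1}:=\emptyset$.
In our applications, the $k$-cells will be the $k$-dimensional compact convex subsets of apartments.

The following condition involves $R_0 \in (0,\infty]$ and constants
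$1=\nu_0 \ge \nu_1 \ge \cdots \ge \nu_{n+1}>0$.
It says that a connected set which is almost invisible to the distance functions from a cell
produces a cell of one more dimension.

\begin{conditionE}[Enlargement of cells]
Let $0 \le k \le n$ and let $R \le R_0$ be a positive real number.
Let $B \in \cC_k$, let $P$ be a compact connected set, and let $x \in P$.
Assume that $r:=\max_{y \in P} d(x,y)>0$ and that
\begin{enumerate}[(a)]
\item $B \cup P$ is contained in a closed ball of radius $R$, and $\cH^k(B) \ge \nu_k R^k$;
\item for every $y \in P$, the function $\varphi_y(q):=d^2(y,q)-d^2(x,q)$ is non-negative on $B$,
and its mean over $B$ with respect to $\cH^k$ is at most $\nu_{k+1}Rr$.
\end{enumerate}
Then there is $B^+ \in \cC_{k+1}$ such that
\[ B^+ \subset \conv(B \cup P) \cap \bar{B}(x,2r), \qquad \cH^{k+1}(B^+) \ge \nu_{k+1}(2r)^{k+1}. \]
\end{conditionE}

For $k=n$, this means that (a) and (b) are never satisfied together.

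\begin{proposition}[Length estimate]\label{pr:length}
Assume Condition~{\rm E}.
Let $\xi:[0,\ell) \lra X$ be continuous and convexly self-contracted,
and take $T<\ell$ with $\delta:=d(\xi(0),\xi(T)) \le R_0/2$.
Then we have
\[ \sL\big( \xi|_{[0,T]} \big) \le \frac{12^{n+1}}{\nu_1 \nu_2 \cdots \nu_{n+1}} \,\delta. \]
\end{proposition}

\begin{proof}
We reverse the time and put $\eta(t):=\xi(T-t)$ and $K_s:=\conv \eta([0,s])$.
By \eqref{eq:CSC},
\begin{equation}\label{eq:mono}
d\big( \eta(\cdot),q \big)\ \text{is non-decreasing on}\ [s,T]\ \text{for every}\ q \in K_s.
\end{equation}
In particular $\eta$ stays in $\bar{B}(\eta(0),\delta)$, and we may assume $\delta>0$.
Define $C_{n+1}:=1$ and $C_k:=12C_{k+1}/\nu_{k+1}$.
We prove the following by downward induction on $k$.
\begin{enumerate}
\item[$(\ast_k)$]
Let $0 \le s \le u \le T$, $o \in X$ and $0<R \le 2\delta$.
If $\eta([s,u]) \subset \bar{B}(o,R)$, and if $K_s \cap \bar{B}(o,R)$ contains a $k$-cell $B$
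with $\cH^k(B) \ge \nu_k R^k$, then $\sL(\eta|_{[s,u]}) \le C_k R$.
\end{enumerate}
The proposition is $(\ast_0)$ for $[s,u]=[0,T]$, $o=\eta(0)$, $B=\{o\}$ and $R=\delta$.
The statement $(\ast_{n+1})$ is vacuous.
Suppose that $(\ast_{k+1})$ holds, consider the data in $(\ast_k)$, and put
\[ \theta:=\nu_{k+1}, \qquad
G(t):=\frac{1}{R\,\cH^k(B)} \int_B d^2\big( \eta(t),q \big) \,\cH^k(dq) \quad \text{for}\ t \in [s,u]. \]
The function $G$ is continuous, non-decreasing by \eqref{eq:mono}, and takes values in $[0,4R]$.

\emph{Step 1.}
We claim that, if $[a,b] \subset [s,u]$ satisfies
\begin{equation}\label{eq:slow}
G(t)-G(a) \le \theta\, d\big( \eta(a),\eta(t) \big) \qquad \text{for all}\ t \in [a,b],
\end{equation}
then
\begin{equation}\label{eq:step1}
\sL\big( \eta|_{[a,b]} \big) \le 2C_{k+1} \,d\big( \eta(a),\eta(b) \big).
\end{equation}
Put $x:=\eta(a)$ and $r_i:=2^{-i}d(x,\eta(b))$.
Since $d(x,\eta(\cdot))$ is non-decreasing on $[a,b]$, we may assume $r_0>0$,
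and we can choose $b=t_0>t_1>\cdots>a$ with $d(x,\eta(t_i))=r_i$.
For $i \ge 1$, Condition~E applies to $B$ and $P=\eta([a,t_i])$ with $r=r_i$,
because (b) follows from \eqref{eq:mono} and \eqref{eq:slow}.
We obtain a $(k+1)$-cell in $K_{t_i} \cap \bar{B}(x,2r_i)$ of measure at least $\nu_{k+1}(2r_i)^{k+1}$.
Moreover, $\eta([t_i,t_{i-1}]) \subset \bar{B}(x,2r_i)$ and $2r_i \le r_0 \le 2\delta$.
Thus $(\ast_{k+1})$ gives $\sL(\eta|_{[t_i,t_{i-1}]}) \le 2C_{k+1}r_i$.
As $\eta$ is continuous, and constant on $[a,\lim_i t_i]$, summing over $i \ge 1$ proves \eqref{eq:step1}.

\emph{Step 2.}
Fix a finite set $\Pi \subset [s,u]$.
Let $\Lambda(t)$ be the length of the polygon inscribed in $\eta$
at the times $\{s,t\} \cup (\Pi \cap [s,t])$.
Then $\Lambda$ is continuous and $\Lambda(t) \le \Lambda(a)+\sL(\eta|_{[a,t]})$ for $a<t$.
If $(a,t) \cap \Pi=\emptyset$, we even have $\Lambda(t) \le \Lambda(a)+d(\eta(a),\eta(t))$.
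Put $M:=2C_{k+1}/\theta$, and let $a$ be the largest $t \in [s,u]$ for which
\begin{equation}\label{eq:paid}
\Lambda(t) \le M\big( G(t)-G(s) \big).
\end{equation}
Let $b \in [a,u]$ be the largest number for which \eqref{eq:slow} holds.
We show that $b=u$.

If $a=b<u$, there are $t>a$ arbitrarily close to $a$ with $G(t)-G(a)>\theta\,d(\eta(a),\eta(t))$.
Since $M \ge 1/\theta$, such $t$ satisfy \eqref{eq:paid} when they are close enough to $a$,
contrary to the choice of $a$.
If $a<b<u$, then the maximality of $b$ yields $G(b)-G(a)=\theta\,d(\eta(a),\eta(b))$.
By \eqref{eq:step1}, the time $t=b$ satisfies \eqref{eq:paid}, again a contradiction.
Therefore $b=u$, and \eqref{eq:step1} and \eqref{eq:paid} give
\[ \Lambda(u) \le \Lambda(a)+4C_{k+1}R \le 4MR+4C_{k+1}R \le C_k R. \]
Since $\Pi$ was arbitrary, $(\ast_k)$ follows.
\end{proof}

We will use the following observation twice when verifying Condition~E.

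\begin{lemma}[Slopes of non-negative affine functions]\label{lm:slope}
Let $k \ge 1$ and let $Q \subset \R^k$ be a measurable set of diameter at most $2R$ with $\cH^k(Q)>0$.
If an affine function $\psi$ is non-negative on $Q$ and has mean at most $M>0$ over $Q$, then
\[ \|\nabla \psi\| \le \frac{4M(2R)^{k-1}}{\cH^k(Q)}. \]
\end{lemma}

\begin{proof}
Assume $\nabla\psi \neq 0$.
The set $Q \cap \{\psi \le 2M\}$ has at least half the measure of $Q$.
It lies in a box with one side of length $2M/\|\nabla\psi\|$ and $k-1$ sides of length $2R$.
\end{proof}

\section{Rectifiability in Euclidean buildings}\label{sc:Euc}

\subsection{Euclidean buildings}\label{ssc:build}

Let $W$ be a finite group generated by reflections of $\R^n$, $n \ge 1$, and put $m:=|W|$.
We allow $W$ to fix nonzero vectors.
The mirrors of $W$ cut $\R^n$ into $m$ closed convex cones, the \emph{Weyl chambers}.
Throughout this section, $X$ is a \emph{Euclidean building} of rank $n$ and type $W$
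in the sense of \cite{Pa} or \cite{KL}.
Thus $X$ is a $\CAT(0)$-space covered by \emph{apartments},
which are isometric copies of $\R^n$ with changes of charts in $W \ltimes \R^n$.
We assume neither local compactness nor a simplicial structure.
Examples are Bruhat--Tits buildings over arbitrary residue fields,
finite products of geodesically complete $\R$-trees,
and asymptotic cones of symmetric spaces of non-compact type.

A \emph{sector} with tip $x$ is a subset $x+D$ of an apartment, where $D$ is a Weyl chamber.
Two sectors with the same tip have the same \emph{germ} if they coincide near the tip.
Two sectors represent the same \emph{chamber at infinity} if their intersection contains a sector.
We say that a set contains a germ if it contains a neighborhood of the tip in a sector with this germ.
An apartment contains a chamber at infinity if it contains a sector representing it.
We identify the $m$ chambers at infinity of an apartment with its Weyl chambers.

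Only the following standard facts will be used (see \cite[\S 1]{Pa}, \cite[\S 4]{KL} and \cite{BS}).
\begin{enumerate}[(B1)]
\item
If two apartments meet, their intersection is cut out in either of them
by finitely many closed half-spaces whose boundaries are parallel to mirrors.
\item
Any two germs lie in a common apartment, and so do any germ and any chamber at infinity.
For a point $x$ and a chamber at infinity $D$, there is a unique sector $V(x,D)$ with tip $x$ representing $D$.
It equals $x+D$ in every apartment containing $x$ and $D$.
\item
Let $S$ be a sector with tip $x$, and let $A$ be an apartment containing $x$.
Then there is a sector $S' \subset A$ with tip $x$ such that $S$ and $S'$ are \emph{opposite},
that is, of the form $x-D$ and $x+D$ in some apartment.
\item
Let $c$ be a germ or a chamber at infinity contained in an apartment $A$.
There is a $1$-Lipschitz \emph{retraction} $\rho_c:X \lra A$
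which maps every apartment $A'$ containing $c$ isometrically onto $A$ and fixes $A \cap A'$ pointwise.
\end{enumerate}
Here (B3) combines two facts.
The germs at $x$ form a spherical building, in which every apartment contains a chamber opposite to a given one;
and sectors with opposite germs lie in a common apartment.

\subsection{Apartments and retractions}\label{ssc:retr}

The first lemma is a uniform version of the well-known finite covering properties of apartments.
It is our substitute for local compactness.

\begin{lemma}[Finite covers]\label{lm:cover}
Let $A$ and $A'$ be apartments.
\begin{enumerate}[{\rm (i)}]
\item For every $z \in X$, the $m$ sectors $V(z,D)$, with $D$ a chamber at infinity of $A$, cover $A$.
\item There is a family of at most $m^2$ apartments such that,
for every $z \in A'$ and every germ $c$ in $A$, some member contains both $z$ and $c$.
\end{enumerate}
\end{lemma}

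\begin{proof}
(i) Given $q \in A$, take a sector $S$ with tip $q$ containing $z$.
By (B3), there is a chamber at infinity $D$ of $A$ such that $S$ and $V(q,D)$ are opposite.
In an apartment containing both, we have $z \in q-D$, and hence $q \in z+D=V(z,D)$.

(ii) Let $z \in A'$, $q \in A$, and choose $D$ as in (i).
By (B3), there is a chamber at infinity $D'$ of $A'$ such that $V(z,D)$ and $V(z,D')$ are opposite.
An apartment in which they are opposite contains $z$ and $q$.
It is determined by $(D,D')$, since it is the convex hull of any two subsectors of $V(z,D)$ and $V(z,D')$.
Thus a family of at most $m^2$ apartments serves all pairs $(z,q) \in A' \times A$.

Now let $c$ be the germ of $q+D_0 \subset A$, and take $w$ in the interior of $D_0$.
Some member of the family contains $z$ and $q+t_i w$ for a sequence $t_i \downarrow 0$.
A closed half-space of $A$ parallel to a mirror which contains all the points $q+t_i w$ contains $c$.
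By (B1), this member contains $c$.
\end{proof}

Next we show that a retraction does not collapse connected sets.
The argument is the one by which Lang and Schlichenmaier \cite{LS} bound the Nagata dimension of buildings.
We put
\[ \lambda:=3nm. \]

\begin{lemma}[Non-collapsing]\label{lm:light}
Let $D$ be a chamber at infinity of an apartment $A$, and let $P \subset X$ be compact and connected.
Then, for every $x \in P$,
\[ \max_{z \in P} d(x,z) \le \lambda \max_{z \in P} \|\rho_D(z)-\rho_D(x)\|. \]
\end{lemma}

\begin{proof}
The inradius of a convex body is at least its volume divided by its surface area.
Applying this to the intersection of $D$ with the unit ball,
we find $w$ with $\|w\| \le 1$ such that $D$ contains the ball of center $w$ and radius $(nm)^{-1}$.
Write $\rho:=\rho_D$, take $s>\max_{z \in P}\|\rho(z)-\rho(x)\|$, and put
\[ p:=\rho(x)+nms\,w, \qquad U:=\{ z \in X \,|\, \|\rho(z)-\rho(x)\|<s \} \supset P. \]
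For $z \in U$ we have $p \in \rho(z)+D$.
Since $\rho$ maps $V(z,D)$ isometrically onto $\rho(z)+D$,
there is a unique point $z^+ \in V(z,D)$ with $\rho(z^+)=p$.

If $z_1,z_2 \in U$ lie in an apartment containing $D$, then $z_1^+=z_2^+$,
because $\rho$ is injective on that apartment.
By (B2), every geodesic segment has an initial subsegment lying in such an apartment.
Hence $z^+$ is constant along geodesics in $U$.
As $U$ is open, $z^+$ is locally constant on $U$, and therefore constant on $P$.
We conclude that, for $z \in P$,
\[ d(x,z) \le d(x,x^+)+d(z^+,z) \le nms+(nms+s) \le \lambda s. \qedhere \]
\end{proof}

The last lemma of this subsection transfers this property to retractions centered at germs.

\begin{lemma}[Comparison of retractions]\label{lm:comp}
Let $D$ be a chamber at infinity of an apartment $A$, let $x \in A$,
and let $c$ be a germ in $A$ whose tip $q$ belongs to $x+D$.
Then we have
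\[ \|\rho_D(y)-x\| \le \|\rho_c(y)-x\| \qquad \text{for all}\ y \in X. \]
\end{lemma}

\begin{proof}
Put $b:=\rho_D(y)$ and $b':=\rho_c(y)$.
Since $y$ and $c$ lie in a common apartment, $\|b'-q\|=d(y,q) \ge \|b-q\|$.
Let $w$ be an interior point of $D$.
For large $t$, the point $q+tw$ belongs to $V(y,D)$, so that
\[ \|b'-q-tw\| \le d(y,q+tw)=\|b-q-tw\|. \]
Squaring and letting $t \to \infty$, we find $\langle b'-b,w \rangle \ge 0$.
By continuity this holds for all $w \in D$, in particular for $w=q-x$.
Therefore
\[ \|b'-x\|^2-\|b-x\|^2=\|b'-q\|^2-\|b-q\|^2+2\langle b'-b,q-x \rangle \ge 0. \qedhere \]
\end{proof}

\subsection{Enlargement of cells}\label{ssc:enl}

Let $\cC_k$ be the family of $k$-dimensional compact convex subsets of apartments.

\begin{lemma}[Enlargement]\label{lm:Eenl}
The building $X$ satisfies Condition~{\rm E} with $R_0=\infty$ and
\[ \nu_0=1, \qquad \nu_{k+1}=\frac{\nu_k}{8^{k+1}\lambda m^7}. \]
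\end{lemma}

\begin{proof}
Let $B$, $P$, $x$, $R$, $r$ be as in Condition~E, and note that $r \le 2R$.

\emph{Step 1: Choice of an apartment and of a point $y \in P$.}
By Lemma~\ref{lm:cover}(i), there is a chamber at infinity $D$ such that the compact convex set
$B_0:=B \cap V(x,D)$ satisfies $\cH^k(B_0) \ge \cH^k(B)/m$.
Let $A$ be an apartment containing $V(x,D)$, and identify it with $\R^n$.
All retractions below are onto $A$.
Denote by $L$ the $k$-dimensional linear subspace parallel to $B_0$.
By Lemma~\ref{lm:light}, there is $y \in P$ with
\begin{equation}\label{eq:y}
\|\rho_D(y)-x\| \ge \frac{r}{\lambda}.
\end{equation}

Apply Lemma~\ref{lm:cover}(ii) to $A$ and an apartment containing $[x,y]$,
and let $\{A_j\}$ be the resulting family of at most $m^2$ apartments.
For $q \in B_0$, let $c_q$ be the germ of $q+D$, and put
\[ I_j:=[x,y] \cap A_j, \qquad B_j:=\{ q \in B_0 \,|\, A_j\ \text{contains}\ c_q \} \qquad (j \ge 1). \]
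These sets are convex, and the products $I_j \times B_j$ cover $[x,y] \times B_0$.
We discard the indices for which $I_j$ or $B_j$ is empty.
Then $A \cap A_j$ has interior points in $A$,
so there is only one isometry $\iota_j:A_j \lra A$ fixing $A \cap A_j$.
By (B4),
\begin{equation}\label{eq:iota}
\rho_{c_q}=\iota_j \quad \text{on}\ A_j \qquad \text{for every}\ q \in B_j.
\end{equation}

\emph{Step 2: The displacement of $y$ is transversal to $L$.}
The sets $B_j$ with $y \in I_j$ cover $B_0$.
After renumbering, we have $y \in I_1$ and $\cH^k(B_1) \ge \cH^k(B)/m^3$.
Put $u:=\iota_1(y)-x$, and let $u_L$ be its orthogonal projection to $L$.
It follows from \eqref{eq:y}, \eqref{eq:iota} and Lemma~\ref{lm:comp} that $\|u\| \ge r/\lambda$.
For $q \in B_1$, we have
\[ \varphi_y(q)=\|x+u-q\|^2-\|x-q\|^2=\|u\|^2-2\langle u,q-x \rangle. \]
Thus $\varphi_y$ is affine on $B_1$, with gradient $-2u_L$.
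By (b), it is non-negative and its mean over $B_1$ is at most $m^3\nu_{k+1}Rr$.
If $k \ge 1$, then Lemma~\ref{lm:slope} and (a) yield
\[ \|u_L\| \le 2^k m^6 \frac{\nu_{k+1}}{\nu_k} \,r \le \frac{r}{2\lambda}, \]
while $u_L=0$ if $k=0$.
Hence there is a unit vector $e$ orthogonal to $L$ with $\langle u,e \rangle \ge r/(2\lambda)$.
In particular $k<n$.

\emph{Step 3: A transversal segment in a common apartment with a large part of $B$.}
Call an index $j$ \emph{good} if the interval $\{ \langle \iota_j(z)-x,e \rangle \,|\, z \in I_j \}$
has length at least $r/(2\lambda m^2)$.
Fix $q \in B_1$.
The continuous function $z \mapsto \langle \rho_{c_q}(z)-x,e \rangle$ on $[x,y]$
vanishes at $x$ and equals $\langle u,e \rangle \ge r/(2\lambda)$ at $y$.
The segments $I_j$ with $q \in B_j$ cover $[x,y]$.
In view of \eqref{eq:iota}, one of these indices is good.
Therefore the sets $B_j$ with good $j$ cover $B_1$, and we can fix a good $j$ with
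\[ \cH^k(B_j) \ge \frac{\cH^k(B_1)}{m^2} \ge \frac{\nu_k R^k}{m^5}. \]

\emph{Step 4: The new cell.}
Put $\tau:=r/(4R) \le 1/2$.
Using the affine structure of $A_j$, we define the prism
\[ B^+:=\big\{ (1-\tau)z+\tau q \,\big|\, z \in I_j,\ q \in \overline{B_j} \big\} \subset A_j. \]
It is compact and convex, and it lies in $\conv(B \cup P)$.
By the convexity of $d(x,\cdot)$, its points are within distance $r+2R\tau \le 2r$ of $x$.
The isometry $\iota_j$ maps $B^+$ onto $(1-\tau)\iota_j(I_j)+\tau\overline{B_j}$.
This is a $(k+1)$-dimensional prism with base $\tau\overline{B_j}$, parallel to $L$,
and its height is at least $(1-\tau)r/(2\lambda m^2)$ because $j$ is good.
Consequently
\[ \cH^{k+1}(B^+) \ge \Big( \frac{r}{4R} \Big)^k \cdot \frac{\nu_k R^k}{m^5} \cdot \frac{r}{4\lambda m^2}
=\nu_{k+1}(2r)^{k+1}. \qedhere \]
\end{proof}

\subsection{Rectifiability}\label{ssc:rect}

We can now prove our main result.

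\begin{theorem}[Rectifiability in Euclidean buildings]\label{th:Euc}
Let $X$ be a Euclidean building of rank $n$ and type $W$,
and let $\xi:[0,\ell) \lra X$ be a continuous, convexly self-contracted curve.
Then we have
\[ \sL\big( \xi|_{[S,T]} \big) \le C_W \,d\big( \xi(S),\xi(T) \big)
\qquad \text{for all}\ 0 \le S \le T<\ell, \]
where $C_W:=(2^n|W|)^{30n^2}$.
In particular, $\xi$ has finite length if it is bounded.
\end{theorem}

\begin{proof}
Since \eqref{eq:CSC} passes to subintervals, we may assume $S=0$.
We combine Proposition~\ref{pr:length} with Lemma~\ref{lm:Eenl},
where $\nu_k^{-1}=8^{k(k+1)/2}(3nm^8)^k$.
With $N:=(n+1)(n+2)/2 \le 3n^2$, the resulting constant is
\[ 12^{n+1}\big( 2^{n+3} \cdot 3nm^8 \big)^N \le \big( 288\,n\,2^n m^8 \big)^N
\le (2^n m)^{10N} \le C_W. \qedhere \]
\end{proof}

\begin{corollary}[Strong convergence]\label{cr:conv}
Let $X$ be a complete Euclidean building of type $W$,
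and let $f:X \lra (-\infty,\infty]$ be a quasi-convex function attaining its minimum.
\begin{enumerate}[{\rm (i)}]
\item Every discrete-time gradient curve $(x_k)_{k \ge 0}$ of $f$ converges,
and for any choice of step sizes
\[ \sum_{k=1}^{\infty} d(x_{k-1},x_k) \le 2C_W \,d(x_0,\argmin f). \]
\item If $f$ is convex and lower semi-continuous,
then every gradient curve $\xi$ of $f$ converges to a minimizer, and
$\sL(\xi) \le 2C_W \,d(\xi(0),\argmin f)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $q$ be a minimizer.
By \eqref{eq:foot} and \eqref{eq:EVI}, the distances $d(x_k,q)$ and $d(\xi(t),q)$ are non-increasing.
Hence $d(x_0,x_k) \le 2d(x_0,q)$ and $d(\xi(0),\xi(T)) \le 2d(\xi(0),q)$.
The length bounds now follow from Proposition~\ref{pr:grad} and Theorem~\ref{th:Euc},
and they imply convergence.
Integrating \eqref{eq:EVI} gives $f(\xi(t))-f(q) \le d^2(\xi(0),q)/(2t)$,
so the limit in (ii) is a minimizer by lower semi-continuity.
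\end{proof}

If $f$ is convex and lower semi-continuous and $\sum_k \tau_k=\infty$,
then $(x_k)$ is known to converge weakly to a minimizer \cite{Ba}.
In this case the limit in (i) is therefore a minimizer.
Since $f$ may take the value $\infty$, the corollary also covers functions
defined on closed convex subsets of buildings.

\section{Spherical and hyperbolic buildings}\label{sc:other}

\subsection{Spherical buildings}

Let $Y$ be a spherical building with its $\CAT(1)$-metric,
whose apartments are modeled on the unit sphere of $\R^n$ with the reflection group $W$.
A subset of $Y$ is called convex if it contains the geodesic between any two of its points
at distance less than $\pi$.
With this convention, \eqref{eq:CSC} makes sense in $Y$.

\begin{theorem}[Rectifiability in spherical buildings]\label{th:sph}
Every continuous, convexly self-contracted curve $\xi:[0,\ell) \lra Y$ satisfies
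$\sL(\xi|_{[0,T]}) \le C_W \,d(\xi(0),\xi(T))$ for all $T<\ell$.
\end{theorem}

\begin{proof}
The Euclidean cone $X$ over $Y$ is a Euclidean building of type $W$ \cite{KL}.
Put $\hat{\xi}(t):=(\xi(t),1) \in X$.
The cone over a convex subset of $Y$, including the apex, is convex in $X$, and
\[ d_X^2\big( \hat{\xi}(t),(p,s) \big)=1+s^2-2s\cos d\big( \xi(t),p \big). \]
Hence $\hat{\xi}$ is convexly self-contracted.
By continuity it has the same length as $\xi$ on every interval,
and $d_X(\hat{\xi}(0),\hat{\xi}(T)) \le d(\xi(0),\xi(T))$.
Thus Theorem~\ref{th:Euc} applies.
\end{proof}

\subsection{Hyperbolic buildings}

Let $\Delta \subset \Hyp^n$ be a compact Coxeter polytope.
A \emph{hyperbolic building} $X$ of type $\Delta$ is the metric realization
of a building for the reflection group of $\Delta$, with each chamber a copy of $\Delta$
(see \cite{GP} and \cite[\S 12.2]{AB}).
We make no assumption on the number of chambers sharing a facet.
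We recall the following facts.
The space $X$ is a complete $\CAT(-1)$-space, its apartments are isometric to $\Hyp^n$,
and any two chambers lie in a common apartment.
For a chamber $C$ of an apartment $A$, there is a $1$-Lipschitz retraction $\rho:X \lra A$
which fixes $A$ and is an isometry on every apartment containing $C$.
The type map $\pi:X \lra \Delta$ is $1$-Lipschitz and isometric on chambers, and $\pi \circ \rho=\pi$.
Finally, the chambers containing a point $z$ form a residue of type $J(z)$,
where $J(z)$ is the set of facets of $\Delta$ containing $\pi(z)$,
and their union is a neighborhood of $z$.

\begin{lemma}[Non-collapsing]\label{lm:Hlight}
There is $c=c(\Delta)>0$ with the following property.
If $P \subset X$ is compact and connected, $x \in P$ and $r:=\max_{z \in P} d(x,z)$, then
\[ r \le c(1+r)\,s, \qquad \text{where}\ s:=\max_{z \in P} d\big( \pi(x),\pi(z) \big). \]
\end{lemma}

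\begin{proof}
Since $\Delta$ is a compact polytope (a Euclidean one in the Klein model),
there are $s_0,c_0>0$ with the following property.
If a point of $\Delta$ is within distance $s \le s_0$ of each of some facets,
then it is within distance $c_0 s$ of a common point of these facets.
The assertion is clear when $s>s_0$, so let $s \le s_0$.
Let $J$ be the set of facets meeting $\pi(P)$,
and take $p \in \Delta$ on all of them with $d(p,\pi(x)) \le c_0 s$.

For $z \in P$ we have $J(z) \subset J$,
so that the chambers containing $z$ belong to a single residue of type $J$.
This residue is locally constant in $z$, hence constant on $P$.
All its chambers share a point $\hat{p}$ with $\pi(\hat{p})=p$.
Therefore $d(z,\hat{p})=d(\pi(z),p) \le (c_0+1)s$ for all $z \in P$, and $r \le 2(c_0+1)s$.
\end{proof}

\begin{theorem}[Rectifiability in hyperbolic buildings]\label{th:hyp}
There is $c=c(\Delta)>0$ such that every continuous, convexly self-contracted curve
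$\xi:[0,\ell) \lra X$ in a hyperbolic building of type $\Delta$ satisfies
\[ \sL\big( \xi|_{[0,T]} \big) \le \e^{c(1+\delta)} \delta,
\qquad \text{where}\ \delta:=d\big( \xi(0),\xi(T) \big),\ T<\ell. \]
\end{theorem}

\begin{proof}
Assume $\delta>0$ and put $R_0:=2\delta$.
We write $\Gamma$ for constants of the form $\e^{c(1+R_0)}$,
where $c>0$ depends only on $\Delta$ and may change from line to line.
Let $\cC_k$ consist of the $k$-dimensional compact convex subsets of apartments.
By Proposition~\ref{pr:length}, it suffices to verify Condition~E with $\nu_{k+1}=\nu_k/\Gamma$.
Take $B$, $P$, $x$, $R$, $r$ as there, and write $\nu:=\nu_k \le 1$ and $\theta:=\nu_{k+1}$.

A subset of an apartment with diameter at most $2R_0$ meets at most $\Gamma$ of its chambers.
Hence there is a chamber $C$ such that $B_0:=B \cap C$ satisfies $\cH^k(B_0) \ge \cH^k(B)/\Gamma$.
Let $\rho$ be the retraction onto an apartment $A \supset C$ centered at $C$.
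It preserves the distances from all points of $B_0$.
We use the Klein model of $A$ with origin at a point of $B_0$,
so that $B_0$ spans a $k$-dimensional linear subspace $L$.
All the points of $A$ considered below lie within hyperbolic distance $2R_0$ of the origin.
In this region, Euclidean and hyperbolic lengths and volumes agree up to a factor $\Gamma$,
and Euclidean lengths are the smaller ones.

By Lemma~\ref{lm:Hlight}, there is $y \in P$ such that
$x':=\rho(x)$ and $y':=\rho(y)$ satisfy $\|y'-x'\| \ge r/\Gamma$.
Put $\alpha:=(1-\|x'\|^2)^{-1/2}$ and $\beta:=(1-\|y'\|^2)^{-1/2}$.
For $q \in B_0$, the distance formula of the Klein model gives
\[ \psi(q):=\sqrt{1-\|q\|^2}\,\big( \cosh d(y,q)-\cosh d(x,q) \big)
=\beta-\alpha-\langle \beta y'-\alpha x',q \rangle. \]
Thus $\psi$ is affine.
Since $0 \le \psi \le \Gamma\varphi_y$ on $B_0$, its Euclidean mean over $B_0$ is at most $\Gamma\theta Rr$.
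Lemma~\ref{lm:slope} yields $\|(\beta y'-\alpha x')_L\| \le \Gamma\theta r/\nu$,
where the subscript denotes the orthogonal projection to $L$ (this is trivial for $k=0$).
Evaluating $\psi$ at a point where it does not exceed its mean,
we also obtain $|\beta-\alpha| \le \Gamma\theta r/\nu$.
Therefore
\[ \|(y'-x')_L\| \le \|\beta(y'-x')_L\|
\le \|(\beta y'-\alpha x')_L\|+|\beta-\alpha| \le \frac{\Gamma\theta r}{\nu}. \]
If $\theta \le \nu/\Gamma$ for a sufficiently large $\Gamma$,
then there is a unit vector $e$ orthogonal to $L$ with $\langle y'-x',e \rangle \ge r/\Gamma$.
In particular $k<n$.

The segment $[x,y]$ lies in an apartment, so it is covered by at most $\Gamma$ chambers.
One of them contains a subsegment $I$ such that $\rho(I)$ has extent at least $r/\Gamma$ in the direction $e$.
Let $A'$ be an apartment containing this chamber and $C$.
Let $B^+ \subset A'$ be the preimage of the Euclidean prism $(1-\tau)\rho(I)+\tau B_0$
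under the isometry $\rho|_{A'}$, where $\tau:=r/(4\Gamma R) \le 1/2$.
Since Euclidean segments are geodesics in the Klein model,
$B^+$ is a $(k+1)$-cell contained in $\conv(B \cup P)$.
If the constant $\Gamma$ in $\tau$ bounds the distortion of lengths,
then every point of $B^+$ is within distance $2R\tau\Gamma \le r$ of $I$.
Hence $B^+ \subset \bar{B}(x,2r)$.
Finally,
\[ \cH^{k+1}(B^+) \ge \frac{\tau^k \nu R^k r}{\Gamma} \ge \frac{\nu(2r)^{k+1}}{\Gamma}. \]
None of the constants depends on $\nu$ or $\theta$.
Thus Condition~E holds with $\theta=\nu/\Gamma$ for a sufficiently large $\Gamma$.
\end{proof}

Consequently, the convergence statements of Corollary~\ref{cr:conv} also hold in hyperbolic buildings.

\begin{remark}[Exponential growth]\label{rm:horo}
The exponential factor cannot be avoided, even within a single apartment.
In the upper half-plane model of $\Hyp^2$, consider the horocycle $\xi(t)=(t,1)$.
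The convex hull of $\xi([t_2,\infty))$ lies in $\{(a,b) \,|\, a \ge t_2\}$, and
\[ \cosh d\big( \xi(t),(a,b) \big)=1+\frac{(a-t)^2+(b-1)^2}{2b} \]
is non-increasing for $t \le a$.
Hence $\xi$ is convexly self-contracted,
whereas $\sL(\xi|_{[0,T]})=2\sinh(\delta/2)$ with $\delta=d(\xi(0),\xi(T))$.
\end{remark}

\section{Examples}\label{sc:expl}

We now examine the hypotheses of Theorem~\ref{th:Euc}.
Let $S$ be the \emph{spider} obtained by gluing countably many half-lines $a_i:[0,\infty) \lra S$, $i \ge 1$,
at their origins.
It is a Euclidean building of rank one.
The need for continuity is already seen from the example in \cite[\S 6.1]{Oh}:
the step function visiting $a_1(1),a_2(1),\ldots$ in turn satisfies \eqref{eq:CSC} and has infinite length.

\subsection{Products of books}\label{ssc:book}

In a tree, a continuous self-contracted curve runs along a geodesic.
One might therefore expect that continuity by itself compensates for infinite branching in buildings.
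This is false in higher rank.

\begin{proposition}[Self-contractedness is not sufficient]\label{pr:rank4}
The Euclidean building $X:=(\R \times S) \times (\R \times S)$ of rank four
contains a bounded, continuous, self-contracted curve which has infinite length and does not converge.
\end{proposition}

\begin{proof}
In the book $\R \times S$, put $v_i(s):=(s/\sqrt{2},a_i(s/\sqrt{2}))$ for $s \ge 0$.
Each $v_i$ is a unit speed ray, and for $i \neq j$ we have
\[ d^2\big( v_i(s),v_j(t) \big)=\frac{(s-t)^2}{2}+\frac{(s+t)^2}{2}=s^2+t^2. \]
Thus the rays $v_i$ have the same mutual distances as the positive coordinate axes of $\ell^2$.
Let $(e_i)_{i \ge 1}$ be the standard basis of $\ell^2$.
It follows that $se_i+te_j \mapsto (v_i(s),v_j(t))$ is an isometric embedding into $X$ of the set
\[ Q:=\{ se_i+te_j \,|\, s,t \ge 0,\ i\ \text{odd},\ j\ \text{even} \} \subset \ell^2. \]
Consider the curve in $Q$ made of the quarter circles
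\[ \zeta(i-1+\tau):=\cos\Big( \frac{\pi\tau}{2} \Big) e_i+\sin\Big( \frac{\pi\tau}{2} \Big) e_{i+1},
\qquad \tau \in [0,1],\ i \ge 1. \]
Fix $T=i-1+\sigma$ with $\sigma \in [0,1]$.
The inner product $\langle \zeta(t),\zeta(T) \rangle$ vanishes for $t \le i-2$.
It equals $\sin(\pi\tau/2)\cos(\pi\sigma/2)$ at $t=i-2+\tau$,
and $\cos(\pi(\sigma-\tau)/2)$ at $t=i-1+\tau$.
Hence it is non-decreasing in $t \in [0,T]$.
As $\|\zeta\| \equiv 1$, the curve $\zeta$ is self-contracted.
It passes through all the $e_i$, so it has infinite length and no limit.
\end{proof}

The first $2k-1$ quarter circles use only $k$ sheets of each book.
They form a continuous self-contracted curve of length $(2k-1)\pi/2$ and diameter $\sqrt{2}$
in a locally compact building of rank four.
So, for self-contracted curves, some dependence on the branching as in \cite{Oh} is unavoidable
even under continuity.

\subsection{A cone of infinite angle}\label{ssc:cone}

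Corollary~\ref{cr:conv} does not extend to finite-dimensional $\CAT(0)$-spaces.
Let $X$ be the Euclidean cone over the half-line $[1,\infty)$, with polar coordinates $(r,\theta)$.
It is a complete, two-dimensional $\CAT(0)$-space, formed by a chain of quadrants with a common vertex.

\begin{proposition}[A divergent gradient curve]\label{pr:cone}
The function $f(r,\theta):=r\e^{-\theta^3}$ on $X$ is convex and Lipschitz,
and attains its minimum at the apex.
It has a bounded gradient curve of infinite length which has no accumulation point as $t \to \infty$.
\end{proposition}

\begin{proof}
Put $g(\theta):=\e^{-\theta^3}$.
The functions $g$ and $g'$ are bounded, and $g''=(9\theta^4-6\theta)g \ge 0$ for $\theta \ge 1$.
Hence $f$ is Lipschitz.
Away from the apex, $X$ is flat and the Hessian of $f$ has eigenvalues $0$ and $(g+g'')/r \ge 0$.
Along a geodesic through the apex, $f$ is non-negative,
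vanishes at the apex and is linear on either side.
Thus $f$ is convex.

The gradient equation is $\dot{r}=-g(\theta)$, $\dot{\theta}=3\theta^2 g(\theta)/r$.
Its solution starting from $(r,\theta)=(\e^{1/6},2)$ satisfies $r=\e^{1/(3\theta)} \in (1,\e^{1/6}]$.
It therefore exists for all time, and it satisfies \eqref{eq:EVI}
by convexity and the first variation formula.
Since $\dot{\theta}$ has a positive lower bound on every bounded range of $\theta$, we have $\theta \to \infty$.
Two points of the curve whose angular coordinates differ by at least $\pi$ are at distance greater than $2$.
This completes the proof.
\end{proof}

\section{Further problems}\label{sc:prob}

We end with some questions that our method leaves open.

\begin{enumerate}[(A)]
\item
The constant $C_W$ is presumably far from optimal.
What is its true growth for buildings of type $A_n$?
In rank two, does the optimal constant tend to infinity with the order of the dihedral group $W$?

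\item
Bounded continuous self-contracted curves are rectifiable in buildings of rank one,
but not always in rank four (Proposition~\ref{pr:rank4}).
We do not know what happens in ranks two and three.

\item
It would be interesting to characterize, in terms of their links,
the $\CAT(0)$-polyhedral complexes in which bounded gradient curves are rectifiable.
By Proposition~\ref{pr:cone}, long paths in links can be an obstruction.
Davis realizations of general buildings form a natural first case.

\item
A symmetric space of non-compact type admits no linear bound by Remark~\ref{rm:horo},
although its asymptotic cones do by Theorem~\ref{th:Euc}.
Do discrete-time gradient curves in such a space satisfy
$\sum_{k=1}^N d(x_{k-1},x_k) \le C(d(x_0,x_N)+N)$, with $C$ depending only on the space?
\end{enumerate}

{\small
\begin{thebibliography}{DDDR}

\bibitem[AB]{AB}
P.~Abramenko and K.~S.~Brown, Buildings. Theory and applications. Springer, New York, 2008.

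\bibitem[Ba]{Ba}
M.~Ba\v{c}\'ak, Convex analysis and optimization in Hadamard spaces. De Gruyter, Berlin, 2014.

\bibitem[Bai]{Bai}
J.-B.~Baillon, Un exemple concernant le comportement asymptotique de la solution du probl\`eme
$du/dt+\partial\varphi(u) \ni 0$. J.\ Funct.\ Anal.\ {\bf 28} (1978), 369--376.

\bibitem[BS]{BS}
C.~D.~Bennett and P.~N.~Schwer, On axiomatic definitions of non-discrete affine buildings.
Adv.\ Geom.\ {\bf 14} (2014), 381--412.

\bibitem[BH]{BH}
M.~R.~Bridson and A.~Haefliger, Metric spaces of non-positive curvature. Springer, Berlin, 1999.

\bibitem[DDDL]{D3L}
A.~Daniilidis, G.~David, E.~Durand-Cartagena and A.~Lemenant,
Rectifiability of self-contracted curves in the Euclidean space and applications.
J.\ Geom.\ Anal.\ {\bf 25} (2015), 1211--1239.

\bibitem[DDDR]{D3R}
A.~Daniilidis, R.~Deville, E.~Durand-Cartagena and L.~Rifford,
Self-contracted curves in Riemannian manifolds.
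J.\ Math.\ Anal.\ Appl.\ {\bf 457} (2018), 1333--1352.

\bibitem[DLS]{DLS}
A.~Daniilidis, O.~Ley and S.~Sabourau,
Asymptotic behaviour of self-contracted planar curves and gradient orbits of convex functions.
J.\ Math.\ Pures Appl.\ {\bf 94} (2010), 183--199.

\bibitem[DT]{DT}
E.~Durand-Cartagena and J.~T.~Tyson,
Metric spaces with small rough angles and the rectifiability of rough self-contracting curves.
Preprint (2025), arXiv:2504.03362.

\bibitem[GP]{GP}
D.~Gaboriau and F.~Paulin, Sur les immeubles hyperboliques.
Geom.\ Dedicata {\bf 88} (2001), 153--197.

\bibitem[Gu]{Gu}
O.~G\"uler, On the convergence of the proximal point algorithm for convex minimization.
SIAM J.\ Control Optim.\ {\bf 29} (1991), 403--419.

\bibitem[HH]{HH}
M.~Hamada and H.~Hirai, Computing the nc-rank via discrete convex optimization on CAT(0) spaces.
SIAM J.\ Appl.\ Algebra Geom.\ {\bf 5} (2021), 455--478.

\bibitem[Hi]{Hi}
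H.~Hirai, Convex analysis on Hadamard spaces and scaling problems.
Found.\ Comput.\ Math.\ {\bf 24} (2024), 1979--2016.

\bibitem[KL]{KL}
B.~Kleiner and B.~Leeb, Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ {\bf 86} (1997), 115--197.

\bibitem[LS]{LS}
U.~Lang and T.~Schlichenmaier, Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions.
Int.\ Math.\ Res.\ Not.\ (2005), 3625--3655.

\bibitem[LOZ]{LOZ}
N.~Lebedeva, S.~Ohta and V.~Zolotov, Self-contracted curves in spaces with weak lower curvature bound.
Int.\ Math.\ Res.\ Not.\ (2021), 8623--8656.

\bibitem[LMV]{LMV}
M.~Longinetti, P.~Manselli and A.~Venturi, On steepest descent curves for quasi convex families in $\R^n$.
Math.\ Nachr.\ {\bf 288} (2015), 420--442.

\bibitem[MP]{MP}
P.~Manselli and C.~Pucci, Maximum length of steepest descent curves for quasi-convex functions.
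Geom.\ Dedicata {\bf 38} (1991), 211--227.

\bibitem[Oh]{Oh}
S.~Ohta, Self-contracted curves in CAT(0)-spaces and their rectifiability.
J.\ Geom.\ Anal.\ {\bf 30} (2020), 936--967. arXiv:1711.09284.

\bibitem[Pa]{Pa}
A.~Parreau, Immeubles affines: construction par les normes et \'etude des isom\'etries.
Contemp.\ Math.\ {\bf 262} (2000), 263--302.

\bibitem[ST]{ST}
E.~Stepanov and Y.~Teplitskaya, Self-contracted curves have finite length.
J.\ Lond.\ Math.\ Soc.\ (2) {\bf 96} (2017), 455--481.

\bibitem[Zo]{Zo}
V.~Zolotov, Sets with small angles in self-contracted curves. Preprint (2018), arXiv:1804.00234.

\end{thebibliography}
}

\end{document}
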